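\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\etp}{etp}
\DeclareMathOperator{\DCF}{DCF}
\newcommand{\D}{\mathrm{D}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{\Large\bfseries Inductive Reducts that Define the Derivation\\ are Model Complete: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{F}_R$ be a reduct of a differentially closed field which keeps the field structure and an element $t$ with $\D t=1$. A theorem of Aslanyan states that if $\Th(\mathcal{F}_R)$ is inductive and defines $\D$, then it defines $\D$ existentially and is model complete. We give a short self-contained proof. It combines a classical back-and-forth argument with the invariance of the generic type under translation by $\mathbb{Z}[t]$. Quantifier elimination is the only fact about differentially closed fields that it uses.
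\end{abstract}

\begin{small}
\noindent\textbf{2020 MSC:} 03C10, 03C25, 03C60, 12H05.

\noindent\textbf{Keywords:} Differentially closed field, reduct, inductive theory, model completeness, existentially universal model.
\end{small}

\section{Introduction}

Let $\mathcal{F}=(F;+,\cdot,0,1,t,\D)$ be a differentially closed field of characteristic zero with a distinguished element $t$ such that $\D t=1$. Any collection $R$ of $0$-definable relations on $\mathcal{F}$, finite or infinite, gives a reduct $\mathcal{F}_R$ in the language $\mathfrak{L}_R=\{+,\cdot,0,1,t\}\cup R$. Write $T_R$ for its complete theory. If $\D$ is definable in $\mathcal{F}_R$, then the reduct has the same definable sets as $\mathcal{F}$, but it is not clear how many quantifiers their definitions need.

\begin{question}
Suppose $\D$ is definable in $\mathcal{F}_R$. When does it have an existential definition?
\end{question}

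The main theorem of Aslanyan's paper \cite[Theorem 8.2]{Asl} says that it has one whenever $T_R$ is inductive, that is, $\forall\exists$-axiomatisable, and that $T_R$ is then model complete. Aslanyan credits the formulation to himself, Pila and Zilber. The motivation comes from Ax--Schanuel type inequalities: the theorem is applied in \cite{Asl} to Kirby's theory of the exponential differential equation \cite{Kirby}, and in \cite{Asl2} to adequate predimension inequalities. Our purpose is to give a simpler proof.

The only earlier argument known to us, that of \cite{Asl}, has three stages. First, $\D$ is recovered from any differential curve containing its graph, by two inductions on multi-degrees. Next, this is used to recover $\D$ from a formula of small Morley rank through a generic point of the graph, and to remove parameters. Finally, a model of the $\forall\exists$-part of $T_R$ is built from witnesses for each quantifier block in the definition of $\D$.

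We need no curves or ranks, and we never look inside the formula defining $\D$. In an existentially universal model, every definable element is existentially definable. So it is enough to have such a model with a generic element $a$, and to apply this to $\D a$. The difficulty is that these models are unions of chains, along which neither the derivation nor genericity is known to be preserved. We therefore preserve only the existential type of a generic element. This type is invariant under translation by $\mathbb{Z}[t]$. In the union, the complete type of $a$ inherits the invariance, and this forces $a$ to be generic. This observation is the new step.

The other ingredients are known. Existentially universal models belong to the theory developed by A.~Robinson and his school; see \cite[Chapter 1]{HW}, and \cite[Section 3]{Ber} for a version in positive logic. The ideas of translating by polynomials in $t$ and of recovering $\D$ from its value at a generic point are taken from \cite[Sections 5 and 6]{Asl}. We prove everything that we need from these sources.

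Section \ref{prelim} fixes notation and records two elementary lemmas. Section \ref{eu} contains the classical facts on existentially universal models. In Section \ref{generic} we define $\D$ existentially at a generic point, and in Section \ref{mc} we deduce the theorem.

\section{Preliminaries}\label{prelim}

As in \cite{Asl}, definable means definable without parameters (but see Remark \ref{parameters}). Besides compactness, we use three textbook facts.
\begin{itemize}
\item $\DCF_0$ eliminates quantifiers, and so is model complete \cite[Section 4.3]{Mar}.
\item The union of a chain of models of an inductive theory is a model of that theory.
\item Modulo a model complete theory, every formula is equivalent to an existential one \cite[Theorem 8.3.1]{Hod}.
\end{itemize}

Put $k_0=\mathbb{Q}(t)$. For a polynomial $P$ in the variables $\bar X=(X_0,\ldots,X_n)$ we write $P(\nabla x)$ for its value at $\nabla x=(x,\D x,\ldots,\D^n x)$. An element $a$ is \emph{generic} if $P(\nabla a)\neq 0$ for all $n$ and all non-zero $P\in k_0[\bar X]$.

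The first lemma is the well-known Kolchin density of $\mathbb{Z}[t]$ (cf.\ \cite[Lemma 5.1]{Asl}).

\begin{lemma}\label{dense}
Let $K$ be a differential field of characteristic zero and let $t\in K$ satisfy $\D t=1$. For every non-zero $P\in K[\bar X]$ there is $p\in\mathbb{Z}[t]$ with $P(\nabla p)\neq 0$.
\end{lemma}
\begin{proof}
The vectors $\nabla 1,\nabla t,\ldots,\nabla t^n$ form a triangular matrix with diagonal entries $0!,1!,\ldots,n!$, so they are a basis of $K^{n+1}$. Hence $P(\sum_j Z_j\nabla t^j)$ is a non-zero polynomial in $Z_0,\ldots,Z_n$. It is non-zero at some integer point $(m_0,\ldots,m_n)$, and we take $p=\sum_j m_jt^j$.
\end{proof}

By the lemma and compactness, after passing to an elementary extension we may assume that $\mathcal{F}$ has a generic element.

\textbf{From now on we assume that an $\mathfrak{L}_R$-formula $\delta(x,y)$ defines $\D$ in $\mathcal{F}_R$.} In every $M\models T_R$ this formula defines a map $\D_M$, and $(M,\D_M)\equiv(\mathcal{F}_R,\D)$. Thus $\D_M$ makes $M$ a differentially closed field with $\D_Mt=1$, in which the relations from $R$ have the same definitions as in $\mathcal{F}$. Any formula involving $\D$ and elements of $k_0$ can be read as an $\mathfrak{L}_R$-formula. We write $\nabla_M$ when the model needs to be specified.

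\begin{lemma}\label{open}
If an $\mathfrak{L}_R$-formula $\theta(x)$ holds of a generic element in some model of $T_R$, then there is a non-zero $P\in k_0[\bar X]$ such that
$$T_R\models\forall x\,\big(P(\nabla x)\neq 0\rightarrow\theta(x)\big).$$
In particular, all generic elements have the same type.
\end{lemma}
\begin{proof}
By quantifier elimination, $\theta$ is equivalent modulo $T_R$ to a Boolean combination of equations $P_i(\nabla x)=0$ with non-zero $P_i\in k_0[\bar X]$. Let $P=\prod_iP_i$. If $P(\nabla x)\neq0$, then all these equations fail at $x$, just as they do at the generic element. So $\theta(x)$ holds.
\end{proof}

\section{Existentially universal models}\label{eu}

In this section $S$ is any consistent inductive theory; none of the results is new. We write $\etp_M(\bar b)$ for the set of existential formulas true of a finite tuple $\bar b$ in $M$.

\begin{definition}
A model $U$ of $S$ is \emph{existentially universal} if, whenever a set $\Sigma(y)$ of existential formulas over a finite subset of $U$ is realised in some model of $S$ extending $U$, it is realised in $U$.
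\end{definition}

\begin{lemma}\label{exists}
The theory $S$ has an existentially universal model.
\end{lemma}
\begin{proof}
Given $M\models S$, well-order the sets $\Sigma(y)$ of existential formulas over $M$, and treat them in turn to build a chain of models starting from $M$. If the current set is realised in some model of $S$ extending the current model, pass to that extension; otherwise do nothing. Take unions at limit stages, and let $M'\models S$ be the union of the whole chain. If one of the sets is realised in a model of $S$ extending $M'$, then it was realised when its turn came, and it is still realised in $M'$. Hence $M\cup M'\cup M''\cup\cdots$ is existentially universal.
\end{proof}

\begin{lemma}\label{bf}
Let $U$ and $V$ be existentially universal models of $S$. If $\etp_U(\bar b)\subseteq\etp_V(\bar c)$, then $\tp_U(\bar b)=\tp_V(\bar c)$. The tuples may be empty.
\end{lemma}
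\begin{proof}
For finite tuples $\bar u$ from $U$ and $\bar v$ from $V$, write $\bar u\sim\bar v$ if $U$ and $V$ embed in a common model of $S$ in such a way that $\bar u$ and $\bar v$ have the same image. Such tuples satisfy the same atomic formulas. Moreover,
\begin{equation}\label{amalg}
\etp_U(\bar u)\subseteq\etp_V(\bar v)\quad\Longrightarrow\quad\bar u\sim\bar v.
\end{equation}
Indeed, the inclusion says that the diagram of $U$, with $\bar u$ read as $\bar v$, is finitely satisfiable in $V$. So some embedding of $U$ into an elementary extension of $V$ sends $\bar u$ to $\bar v$.

Suppose $\bar u\sim\bar v$ and $d\in U$. The set $\{\psi(\bar v,y):\psi\in\etp_U(\bar u,d)\}$ is realised in the common model by the image of $d$, hence in $V$ by some $e$. By \eqref{amalg} we get $(\bar u,d)\sim(\bar v,e)$. The same argument applies with $U$ and $V$ interchanged. Thus $\sim$ is a back-and-forth system, and so it preserves all formulas. Finally, $\bar b\sim\bar c$ by \eqref{amalg}.
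\end{proof}

\begin{corollary}\label{dcl}
In an existentially universal model $U$ of $S$, every definable element is definable by an existential formula.
\end{corollary}
\begin{proof}
Suppose no existential formula defines $b\in U$. Then $\etp_U(b)\cup\{y\neq b\}$ is finitely satisfiable in $U$. It is therefore realised in an elementary extension of $U$, and hence by some $e\in U$. By Lemma \ref{bf}, $e$ has the same type as $b$. Since $e\neq b$, the element $b$ is not definable.
\end{proof}

\section{Generic points}\label{generic}

\begin{proposition}\label{point}
If $T_R$ is inductive, then there are a model $U\models T_R$, a generic element $a\in U$ and an existential $\mathfrak{L}_R$-formula $\varphi(x,y)$ such that
$$U\models\forall y\,\big(\varphi(a,y)\leftrightarrow y=\D a\big).$$
\end{proposition}
\begin{proof}
Let $g\in F$ be generic. In the language $\mathfrak{L}_R$ with one new constant, let $S$ consist of $T_R$ and all existential and all universal sentences true in $(\mathcal{F}_R,g)$. Then $S$ is inductive, and its models are the pairs $(M,b)$ with $M\models T_R$ and $\etp_M(b)=\etp_{\mathcal{F}_R}(g)$. For every $p\in\mathbb{Z}[t]$ we have
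\begin{equation}\label{shift}
(M,b)\models S\quad\Longrightarrow\quad(M,b+p)\models S.
\end{equation}
Indeed, if $\psi(x)$ is existential, then $\psi(x+p)$ can also be written as an existential formula. Since $g+p$ is generic, Lemma \ref{open} gives
$$M\models\psi(b+p)\iff\mathcal{F}_R\models\psi(g+p)\iff\mathcal{F}_R\models\psi(g).$$

By Lemma \ref{exists}, $S$ has an existentially universal model $(U,a)$. Then $(U,a+p)$ is one too. Indeed, by \eqref{shift} for $p$ and $-p$, the models of $S$ extending these two structures have the same $\mathfrak{L}_R$-reducts, and the value of the new constant may be treated as one more parameter. As $S$ decides every existential sentence, Lemma \ref{bf} yields
$$(U,a)\equiv(U,a+p)\quad\text{for all }p\in\mathbb{Z}[t].$$

It follows that $a$ is generic in $U$. For suppose $P\in k_0[\bar X]$ and $P(\nabla a)=0$. This is a first-order property of $a$, so $P(\nabla a+\nabla p)=0$ for all $p\in\mathbb{Z}[t]$. By Lemma \ref{dense} the polynomial $P(\nabla a+\bar X)$ is zero, and hence so is $P$.

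Finally, $\D_Ua$ is a definable element of $(U,a)$, so Corollary \ref{dcl} provides $\varphi$.
\end{proof}

\section{Model completeness}\label{mc}

\begin{theorem}[{\cite[Theorem 8.2]{Asl}}]\label{main}
Suppose $\D$ is definable in $\mathcal{F}_R$ and $T_R$ is inductive. Then $T_R$ is model complete and $\D$ is existentially definable in $\mathcal{F}_R$.
\end{theorem}
\begin{proof}
By Proposition \ref{point} and Lemma \ref{open}, there are an existential formula $\varphi$ and a non-zero $P\in k_0[\bar X]$ such that
\begin{equation}\label{local}
T_R\models\forall x,y\,\Big(P(\nabla x)\neq 0\rightarrow\big(\varphi(x,y)\leftrightarrow y=\D x\big)\Big).
\end{equation}

Let $M\subseteq N$ be models of $T_R$ and let $b\in M$. The derivations $\D_M$ and $\D_N$ agree on $\mathbb{Z}[t]$. Apply Lemma \ref{dense} to the non-zero polynomial
$$P(\nabla_Mb+\bar X)\cdot P(\nabla_Nb+\bar X)\in N[\bar X].$$
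We get $p\in\mathbb{Z}[t]$ such that $u=b+p$ satisfies both $P(\nabla_Mu)\neq0$ and $P(\nabla_Nu)\neq0$. By \eqref{local}, $\varphi(u,\D_Mu)$ holds in $M$. Being existential, it also holds in $N$, where \eqref{local} gives $\D_Nu=\D_Mu$. Subtracting the derivative of $p$, we obtain $\D_Nb=\D_Mb$.

Thus $(M,\D_M)\subseteq(N,\D_N)$ is an extension of differentially closed fields, and so it is elementary. The relations from $R$ are defined by the same formulas in both fields, so $M\preceq N$ as $\mathfrak{L}_R$-structures. Hence $T_R$ is model complete. In particular, $\delta$ is equivalent to an existential formula.
\end{proof}

We end with two remarks, neither of which is used above.

\begin{remark}\label{parameters}
The theorem also holds if $\D$ is only assumed to be definable with parameters. This is because $\D$ is the only derivation $\D'$ with $\D't=1$ that is definable with parameters in $\mathcal{F}$, a known fact (see \cite[Theorem 3.1]{Asl}) which Lemma \ref{dense} proves quickly. The group $H=\ker(\D'-\D)$ contains $\mathbb{Z}[t]$. By quantifier elimination there is a non-zero $P\in F[\bar X]$ such that $O=\{x:P(\nabla x)\neq0\}$ is contained in $H$ or disjoint from it. By Lemma \ref{dense}, $O$ meets every coset of $\mathbb{Z}[t]$. So $O\subseteq H$, and then $H=F$. Consequently, if $\delta(x,y,\bar e)$ defines $\D$, then so does the parameter-free formula saying that $\delta(x,y,\bar z)$ holds for some $\bar z$ for which $\delta(\cdot,\cdot,\bar z)$ defines a derivation sending $t$ to $1$.
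\end{remark}

\begin{remark}
Assuming that $\D$ has no existential definition, the argument in the arXiv version of \cite{Asl} seeks a model of the $\forall\exists$-part of $T_R$ in which $\forall x\exists y\,\delta(x,y)$ fails. We have not been able to verify its last step, where witnesses for the formulas $\neg\delta(a,s)$ are added. The step seems to need some restriction on $\delta$: the formula
$$\delta(x,y)\vee\big(y=0\wedge\neg\exists z\,\delta(x,z)\big)$$
also defines $\D$, and for it the sentence in question is logically valid. The proof given here does not depend on that step.
\end{remark}

\end{document}
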